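# AN EXACT INTEGRAL REPRESENTATION FOR THE $G/G/n$ QUEUE AND ITS MANY-SERVER HEAVY-TRAFFIC LIMITS

Claude

*Autonomous unpublished manuscript*

We show that every first-come first-served queue with $n$ servers satisfies an exact integral equation, driven by the infinite-server queue with the same input, whose integral operator is an $L_1$ contraction. Assuming uniform integrability and a law of large numbers for the service times, we deduce that the stationary $G/G/n$ queue has a subcritical heavy-traffic limit if and only if the infinite-server queue has one. Each limit determines the other. No independence is required, the scaling is arbitrary, and the limits may have jumps. On finite intervals a corresponding equivalence holds in the Skorohod $M_1$ topology. Applications include steady-state limits for heavy-tailed arrivals with general service times, for weakly and strongly dependent service times, and for clustered input in which arrival and service times depend on each other.

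**1. Introduction.** The convolution equation

$$(1.1)\qquad X(t)=Y(t)+\int_0^\infty X(t-s)^+\,F(ds)$$

links the heavy-traffic limit $X$ of a many-server queue to the limit $Y$ of the infinite-server queue with the same input. Here $F$ is the service-time distribution. Reed [24] derived it on finite time intervals for i.i.d. service times; see also [23]. For exponential $F$ it reduces to an integral representation of the kind that Pang and Whitt [20] proved continuous in the $M_1$ topology, in order to treat bursty arrivals and service interruptions.

For a single server much more is known. Limit theorems for the input pass to the queue however dependent or heavy-tailed the input is [25], and there is a continuity theorem for the steady state as well [6]. We establish such a principle for many servers.

Let customer $j$ arrive at time $a_j$, where $a_j\le a_{j+1}$, with service time $S_j>0$. Let $N_n(t)$ be the number of customers present at time $t$ when there are $n$ servers and service is first-come first-served. Let $N_n^\infty(t)$ be the number present when there are infinitely many servers. Write $L_n(u,m)$ for the set of the last $\lfloor m\rfloor$ customers to arrive by time $u$. Customer $j$ is counted in $N_n(t)$ but not in $N_n^\infty(t)$ exactly when it was waiting at time $t-S_j$. Hence, on every sample path,

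$$(1.2)\qquad N_n(t)=N_n^\infty(t)+\#\big\{j: j\in L_n\big(t-S_j,\,(N_n(t-S_j)-n)^+\big)\big\}.$$

For each $n$, let the input $\{(a_j,S_j):j\in\mathbb Z\}$ be a stationary marked point process on $\mathbb R$, possibly with batches. Let $N_n$ be a stationary version of the queue, meaning that the waiting times and $N_n$ are finite and jointly stationary with the input. By Loynes's construction one exists when the long-run average of $N_n^\infty$ is less than $n$ ([2], Chapter 2). It need not be unique, and any version may be used. Given $c_n\to\infty$, put

$$(1.3)\qquad X_n\equiv c_n^{-1}(N_n-n),\qquad Y_n\equiv c_n^{-1}(N_n^\infty-n).$$

Our assumption on the service times is a law of large numbers. There is a distribution $F$ on $(0,\infty)$ such that, for each $x>0$ and each bounded continuous $\phi$, both

$$(1.4)\qquad \frac1{c_n}\sum_j\phi(S_j)1\{j\in L_n(0,xc_n)\}\quad\text{and}\quad\frac1{c_n}\sum_j\phi(S_j)1\{j\in L_n(-S_j,xc_n)\}$$

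converge in probability to $x\int\phi\,dF$. The first sum runs over the latest arrivals. The second runs over the customers who would be overdue at time $0$ if the queue length were held at $xc_n$.

Write $F*g(t)\equiv\int g(t-s)F(ds)$. For an integrable stationary process $g$, define the $L_1$ limit

$$\langle g\rangle\equiv\lim_{k\to\infty}\frac1k\sum_{i=0}^{k-1}F^{*i}*g(0).$$

It exists by the mean ergodic theorem, and it is the usual time average when $F$ is nonlattice. Let $\Rightarrow$ denote convergence of finite-dimensional distributions to a finite, stochastically continuous process, of which we take a measurable version.

THEOREM 1.1 (Equivalence in steady state). *Suppose that condition (1.4) holds and that $\{Y_n(0)\}$ is uniformly integrable. Then the following are equivalent:*

(a) *$Y_n\Rightarrow Y$ for a process $Y$ with $\langle Y\rangle<0$ a.s.;*

(b) *$X_n\Rightarrow X$ for a process $X$ with $\langle X^-\rangle>0$ a.s.*

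*In that case $(Y_n,X_n)\Rightarrow(Y,X)$, where $X$ is the smallest solution of (1.1). It is the only stationary solution with $EX(0)^-=-EY(0)$.*

If $Y$ is ergodic and $F$ is nonlattice, then $\langle Y\rangle=EY(0)$, and the sign condition says only that the scaled spare capacity is positive. The limit has a formula like Loynes's. Let $0=\sigma_0<\sigma_1<\cdots$ be a random walk with step distribution $F$. Then

$$(1.5)\qquad X(0)^+=\sup_\tau E_\sigma\sum_{i<\tau}Y(-\sigma_i),$$

where $Y$ is held fixed, $E_\sigma$ averages over the walk, and $\tau$ ranges over its bounded stopping times.

Our second result concerns an interval $[0,T]$ and is deterministic. At most $n$ customers are initially in service. They are counted in $N_n$ and $N_n^\infty$ until they leave, but never in $L_n$. Customers $j\ge1$ arrive at times $a_j\ge0$, those initially waiting being treated as arrivals at time $0$. Then (1.2) still holds.

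THEOREM 1.2 (Equivalence in $M_1$). *Suppose that $F$ is continuous and that, for each $x>0$,*

$$(1.6)\qquad \sup_{0\le s\le t\le T}\big|c_n^{-1}\#\{j:S_j\le s,\ j\in L_n(t-S_j,xc_n)\}-xF(s)\big|\to0.$$

*Then $X_n$ converges in $(D[0,T],M_1)$ if and only if $Y_n$ does. The limits determine each other through (1.1), with the integral taken over $[0,t]$.*

Steady-state limits in this regime begin with Halfin and Whitt [12], for exponential service times. They were extended to deterministic and finitely supported lattice service times in [15, 10], and to smooth distributions with more than three moments by Aghajani and Ramanan [1], using the tightness result of [9]. For heavy-tailed renewal arrivals, Hurvich and Reed [13] found the limit with deterministic service times, and Goldberg and Li [11] proved tightness with general ones. Service times are i.i.d. in all these papers. See also [16] for heavy-tailed batches with reneging, and [19] for service interruptions on finite intervals. For dependent service times we know only of infinite-server limits, such as [22], and of the approximations based on them [21]. We do not treat abandonment, and our steady-state convergence is for finite-dimensional distributions only.

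The comparison with the infinite-server queue is Reed's idea. The iteration that solves (1.1) is the filling scheme of Chacon and Ornstein (see [17]). That order-preserving, integral-preserving maps are $L_1$ contractions was observed in [7]. Our use of the mean idleness is in the spirit of Borovkov's single-server theorem [6].

Section 2 gives applications. Theorem 1.1 is proved in Section 3 and Theorem 1.2 in Section 4.

**2. Many-server heavy-traffic limits with dependence and jumps.** In this section the mean service time is 1, the arrival rate is $\lambda_n$ and $F^c\equiv1-F$. For the steady-state results we assume that

$$(2.1)\qquad c_n^{-1}(n-\lambda_n)\to\beta\in(0,\infty).$$

Put $Z_n\equiv c_n^{-1}(N_n^\infty-\lambda_n)$. To apply Theorem 1.1 with $Y=Z-\beta$, we check (1.4), uniform integrability, $Z_n\Rightarrow Z$ and $\langle Z\rangle=0$. By Section 3.3, $\langle g\rangle=0$ whenever $k^{-1}\sum_{i=1}^kg(is)\to0$ in $L_1$ for every $s>0$.

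First let the service times be a fixed stationary sequence with marginal $F$, independent of the stationary arrival process. Let $A_n(t)$ be the index of the last arrival by time $t$, with $A_n(0)=0$. Define

$$\hat A_n(t)\equiv\frac{A_n(t)-\lambda_nt}{c_n},\qquad \hat S_n(t,x)\equiv\frac1{c_n}\sum_{j=1}^{\lfloor nt\rfloor}\big(1\{S_j>x\}-F^c(x)\big).$$

For $t<0$ the sum means minus the sum over $\lfloor nt\rfloor<j\le0$. We assume:

(A) $\hat A_n\Rightarrow\hat A$, the family $\{\hat A_n(t):n\ge1,\,0\le t\le1\}$ is uniformly integrable, and $E|\hat A(t)|=o(t)$ as $t\to\infty$.

(S) The finite-dimensional distributions of $\hat S_n$ converge to those of some $\hat S$. For some $p\in(1,2]$ we have $n^{1/p}=O(c_n)$ and $\int_0^\infty F^c(x)^{p/2}dx<\infty$. Moreover, for all finite families of bounded measurable $\phi_j$,

$$(2.2)\qquad \operatorname{Var}\Big(\sum_j\phi_j(S_j)\Big)\le C\Big(\sum_j\|\phi_j(S_j)\|_2^p\Big)^{2/p}.$$

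THEOREM 2.1 (Bursty arrivals and dependent service times). *Under (2.1), (A) and (S), we have $X_n\Rightarrow X$, the smallest solution of (1.1) with*

$$(2.3)\qquad Y(t)=-\beta+\int_0^\infty\big(\hat A(t)-\hat A(t-s)\big)F(ds)+G(t).$$

*Here $\hat A$ and $\hat S$ are independent, and $G(t)$ is the $L_p$ limit as $k\to\infty$ of*

$$G^k(t)\equiv\sum_{i=1}^{k^2}\big[\hat S(t-(i-1)/k,\,i/k)-\hat S(t-i/k,\,i/k)\big].$$

PROOF. Consider the second sum in (1.4), conditionally on the arrivals; the first is treated in the same way. For each $s$, exactly $\lfloor xc_n\rfloor$ indices lie in $L_n(-s,xc_n)$. Thus the sum has mean $(x+o(1))\int\phi\,dF$, and the terms with $S_j>s_0$ contribute at most $x\|\phi\|_\infty F^c(s_0)$ in $L_1$. The other terms form a sum $\sum\phi_j(S_j)$ with $\sum\|\phi_j(S_j)\|_2^2=O(1/c_n)$, in which only $O_P(n)$ of the $\phi_j$ are nonzero. By (2.2) and Hölder's inequality, its conditional variance is $O_P(n^{2/p-1}/c_n)$, which tends to $0$. This proves (1.4).

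Next write

$$Z_n(t)=\int\big(\hat A_n(t)-\hat A_n(t-s)\big)F(ds)+G_n(t),$$
$$G_n(t)\equiv c_n^{-1}\sum_{a_j\le t}\big(1\{S_j>t-a_j\}-F^c(t-a_j)\big).$$

By stationarity, $E|\hat A_n(s)|\le C(1+|s|)$. Dominated convergence then shows that the integral is uniformly integrable. It also shows that replacing $F$ by a suitable finitely supported measure causes an arbitrarily small $L_1$ error as $n\to\infty$. Hence the integral converges to the one in (2.3), which we call $Z^A$. The sum $\sum_{i<k}F^{*i}*Z^A(0)$ telescopes to $-\int\hat A(-s)F^{*k}(ds)$, whose $L_1$ norm is $o(k)$. So $\langle Z^A\rangle=0$.

If $\phi(u,S_0)$ has mean zero and $L_2$ norm at most $w(u)$, then (2.2) and Campbell's formula give

$$(2.4)\qquad \Big\|c_n^{-1}\sum_j\phi(a_j,S_j)\Big\|_p\le Cc_n^{-1}\Big(\lambda_n\int w^p\Big)^{1/p}\le C'\|w\|_{L_p(\mathbb R)}.$$

In particular $G_n(0)$ is bounded in $L_p$. Obtain $G_n^k(t)$ from $G_n(t)$ by keeping the terms with $t-a_j<k$ and replacing $t-a_j\in[(i-1)/k,i/k)$ by $i/k$. By (2.4) and dominated convergence, $\sup_n\|G_n(t)-G_n^k(t)\|_p\to0$.

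Now $G_n^k(t)$ is a finite sum of increments of $\hat S_n$ between the times $A_n(t-i/k)/n$. Since $A_n(u)-nu=O_P(c_n)$, (2.2) shows that replacing these times by $t-i/k$ causes an error $O_P(c_n^{1/p-1})$. Thus $G_n^k$ converges to $G^k$, jointly with $\hat A_n$. By Fatou's lemma $G^k(t)$ is Cauchy in $L_p$, and $G_n$ converges to its limit $G$.

Applied to $G_n(t)-G_n(0)$, (2.4) shows that $G$ is stochastically continuous. Applied to $k^{-1}\sum_{i\le k}G_n(is)$, it shows that $\langle G\rangle=0$, because such averages of translates of a function in $L_p(\mathbb R)$ tend to $0$ in norm. □

Condition (A) holds for $A_n(t)=A(\lambda_nt)$ when $A$ is a stationary rate-1 renewal process whose intervals have finite variance, with $c_n=\sqrt n$. It also holds when the intervals have tail asymptotic to $bx^{-\alpha}$, $1<\alpha<2$, with $c_n=n^{1/\alpha}$ and a stable $\hat A$. This is the canonical scaling in [20]. The weak limits are in Section 7.3 of [25], and first absolute moments converge by [14]. In the stable case the stationary delay changes $A(t)$ by only $O(t^{2-\alpha})=o(t^{1/\alpha})$ in $L_1$.

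Batches are allowed in (A). Interruptions that pause all servers therefore fit the model, since deleting the down periods turns the arrivals during each one into a batch.

Condition (S) holds with $p=2$ for $\rho$-mixing sequences with summable coefficients, for any $F$ with finite mean. Then $\hat S$ is Gaussian if $c_n=\sqrt n$ ([5], Theorem 19.2) and zero if $c_n/\sqrt n\to\infty$. When $\hat S=0$, (1.5) telescopes to

$$X(0)^+=\sup_\tau E_\sigma\big[-\hat A(-\sigma_\tau)-\beta\sigma_\tau\big].$$

For deterministic service times and stable $\hat A$, this is the random-walk maximum of [13].

Condition (S) also covers long-range dependence. Let $S_j$ be an increasing, square-integrable function of $\xi_j$, where $\{\xi_j\}$ is stationary Gaussian with correlations asymptotic to $k^{-d}$, $0<d<1$. Gebelein's inequality and the discrete Hardy–Littlewood–Sobolev inequality give (2.2) with $p=2/(2-d)$. For $c_n=n^{1-d/2}$, the limit $\hat S(t,x)$ is a function of $x$ times a fractional Brownian motion in $t$ [8]. Dependence among service times alone thus changes the safety staffing from order $\sqrt n$ to order $n^{1-d/2}$.

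We next let arrival and service times depend on each other. Each point $u$ of a Poisson process of rate $\lambda_n/EB$ brings a cluster of $B$ customers, with arrival times $u+d_i$ and service times $s_i$. The clusters $(B,d_1,s_1,\ldots,d_B,s_B)$ are i.i.d., with an arbitrary law such that $0<EB<\infty$. This includes batches with dependent service times, and Hawkes arrivals whose excitation depends on the service times. Let

$$F(\cdot)\equiv\frac{E\#\{i:s_i\in\cdot\}}{EB},\qquad \eta(t)\equiv\#\{i:d_i\le t<d_i+s_i\}.$$

THEOREM 2.2 (Clustered input). *Condition (1.4) holds for every such input. Under (2.1), $X_n\Rightarrow X$, the smallest solution of (1.1) with $Y=Z-\beta$, in each of the following cases.*

(i) *$E\int\eta^2<\infty$ and $c_n=\sqrt n$. Then $Z$ is centered Gaussian with covariance function $E\int\eta(u)\eta(u+t)\,du/EB$.*

(ii) *A cluster arrives all at once and shares one service time, independent of $B$. Moreover $P(B>x)\sim bx^{-\alpha}$ with $1<\alpha<2$, and $c_n=n^{1/\alpha}$. Then $Z(t)=\Lambda\{(u,s):u\le t<u+s\}$, where $\Lambda$ is the centered stable random measure with jump intensity $(b/EB)\,\alpha x^{-\alpha-1}dx\,du\,F(ds)$, $x>0$.*

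PROOF. Let $h=xc_n/\lambda_n$, and let $e_j$ be either $a_j$ or $a_j+S_j$. The sum

$$(2.5)\qquad c_n^{-1}\sum_j\phi(S_j)1\{-h<e_j\le0\}$$

has mean $x\int\phi\,dF$. Clusters with $B\le m$ contribute variance at most $mx\|\phi\|_\infty^2/c_n$. The others contribute at most $x\|\phi\|_\infty E[B;B>m]/EB$ in $L_1$. So (2.5) converges to its mean in $L_1$.

Take $\phi=1$ and $e_j=a_j$. It follows that the nested sets $L_n(0,xc_n)$ and $\{j:-h<a_j\le0\}$ differ by $o(c_n)$ elements in mean. By (3.1) below, the same is true of $\{j:j\in L_n(-S_j,xc_n)\}$ and $\{j:-h<a_j+S_j\le0\}$. Hence (1.4) follows from the convergence of (2.5).

In case (i), $N_n^\infty(t)$ is a Poisson integral of a fixed square-integrable function. The central limit theorem holds, with bounded variances. The limiting covariance is continuous and vanishes at infinity, so $\langle Z\rangle=0$.

In case (ii), the numbers of customers with $(a_j,S_j)$ in disjoint regions are independent compound Poisson variables in the normal domain of attraction of the stable law. This gives $Z_n\Rightarrow Z$. Splitting the batches at size $c_n$ shows that moments of order less than $\alpha$ are bounded. The regions defining $Z(0)$ and $Z(t)$ overlap in measure $\int_t^\infty F^c\to0$, so $Z$ is mixing and $\langle Z\rangle=0$. □

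In [21] the delay probability with dependent service times is approximated using only the variance of the infinite-server limit, known as the peakedness. We can now show that this one number determines the limiting probability that all servers are busy to within a factor $e$. Let $\Phi$ be the standard normal distribution function.

COROLLARY 2.1 (Probability that all servers are busy). *Suppose that the hypotheses and statement (a) of Theorem 1.1 hold, with $Y$ Gaussian of mean $-\beta$ and variance $z>0$. Then $P(N_n(0)\ge n)$ converges to a limit $\pi$, and*

$$\Phi(-\beta/\sqrt z)\le\pi\le e\,\Phi(-\beta/\sqrt z).$$

PROOF. Discretizing $F$ in the iteration (3.5) shows that $X(0)$ is a limit in probability of convex functions of Gaussian vectors. By Prékopa's theorem its distribution function is log-concave. Since $P(X(0)<0)>0$, there is no atom at $0$. So the limit exists and $\pi=P(X(0)\ge0)$.

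The lower bound follows from $Y\le X$. The same inequality gives $E[Y(0);X(0)<0]\le-EX(0)^-=EY(0)$, so that $E[Y(0);X(0)\ge0]\ge0$. If $P(Y(0)\ge y)=\pi$, it follows that $E[Y(0)\mid Y(0)\ge y]\ge0$. This conditional law is log-concave, so it puts mass at least $1/e$ above its mean (Grünbaum's inequality; see [18]). Thus $P(Y(0)\ge0)\ge\pi/e$. □

By the Skorohod representation theorem, Theorem 1.2 transfers weak convergence in $(D,M_1)$ whenever (1.6) holds in probability. Here is a sufficient condition.

PROPOSITION 2.1 (Finite intervals). *Let $F$ be continuous, $\sqrt n=O(c_n)$, $c_n=o(n)$, and let the number $A_n(t)$ of arrivals in $[0,t]$ satisfy $A_n(t)/n\to t$ in probability for each $t$. Let the service times be stationary, independent of the arrivals, and absolutely regular with coefficients $O(k^{-3})$. Then (1.6) holds in probability.*

PROOF. Condition on the arrivals and put $m=\lfloor xc_n\rfloor$. The count in (1.6) has mean $\int_0^s(m\wedge A_n(t-v))F(dv)=xc_nF(s)+o_P(c_n)$, uniformly in $s\le t\le T$. It equals $C_0(s,t)-C_m(s,t)$, where

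$$C_i(s,t)\equiv\#\{j:S_j\le s\wedge(t-a_{j+i})\}.$$

The $C_i$ are monotone with continuous means. The count can therefore be bracketed using $O_P(n^2)$ pairs of differences of the $C_i$ at grid points, the means in each pair differing by $O(1)$. Each such difference is a sum $\sum\phi_j(S_j)$ with $|\phi_j|\le1$ and $\sum E|\phi_j(S_j)|=O(c_n)$.

Split the indices into $k=\lceil n^{2/5}\rceil$ residue classes. By Berbee's coupling [4], the variables within each class may be taken independent outside an event of probability $O_P(nk^{-3})$, which vanishes. Apply Bernstein's inequality in each class. With probability tending to 1, all the sums are within $O(\sqrt{kc_n\log n}+k\log n)=o(c_n)$ of their means. □

**3. Proof of Theorem 1.1.** In Section 3.1 we write (1.2) in terms of an $L_1$ contraction, and in Section 3.2 we show that this operator approaches convolution with $F$. Section 3.3 solves (1.1). The two implications are proved in Sections 3.4 and 3.5. We omit the time argument when it is $0$, and "stationary" includes joint stationarity with the system under discussion.

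3.1. *The exact representation.* Suppose that functions $\chi_j(u)\ge0$ are attached to the customers in a stationary way. Campbell's formula gives $E\sum_j\chi_j(0)=E\sum_{0<a_j\le1}\int\chi_j(u)\,du$. The right side does not change if each $\chi_j$ is translated by a stationary mark of customer $j$. In particular,

$$(3.1)\qquad E\sum_j\chi_j(-S_j)=E\sum_j\chi_j(0).$$

If customer $j$ is the $r$th most recent arrival at time $u$, let $\ell_j(u)$ be Lebesgue measure on $((r-1)/c_n,r/c_n]$. If it has not arrived, let $\ell_j(u)=0$. Thus $\sum_j\ell_j(u)$ is Lebesgue measure on $(0,\infty)$. Define measures on pairs $(s,x)$ by

$$\mu_n\equiv\sum_j\delta_{S_j}\otimes\ell_j(0),\qquad \nu_{n,t}\equiv\sum_j\delta_{S_j}\otimes\ell_j(t-S_j).$$

For $g\ge0$, put

$$\Gamma_ng(t)\equiv\nu_{n,t}\{(s,x):x\le g(t-s)\}.$$

LEMMA 3.1 (Contraction). *We have*

$$(3.2)\qquad X_n=Y_n+\Gamma_nX_n^+,\qquad EX_n^-=-EY_n.$$

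*The operator $\Gamma_n$ preserves order. For stationary $g,g'\ge0$ with $Eg<\infty$,*

$$(3.3)\qquad E\Gamma_ng=Eg,\qquad E(\Gamma_ng-\Gamma_ng')^+\le E(g-g')^+.$$

PROOF. The first identity is (1.2). The service interval of customer $j$ is a translate of $[a_j,a_j+S_j)$, so Campbell's formula gives $E(N_n\wedge n)=EN_n^\infty$, which is the second identity. Monotonicity is clear. Finally, (3.1) gives

$$E\nu_{n,0}\{g'(-s)<x\le g(-s)\}=E\mu_n\{g'(0)<x\le g(0)\}=E(g-g')^+.$$

This implies the inequality in (3.3), and taking $g'=0$ gives the equality. □

3.2. *Averaging.* For stationary processes, possibly vector-valued, write $g_n\rightsquigarrow g$ if $g_n\Rightarrow g$ and $\{g_n(0)\}$ is uniformly integrable. Then $g$ is continuous in $L_1$, and $E|g_n(s)-g_n(t)|\to E|g(s)-g(t)|$ boundedly.

This convergence is preserved, jointly with $g_n$, by Lipschitz functions. It is also preserved by convolution with any probability measure $H$ on $\mathbb R$. That is clear when $H$ has finite support. In general, replace $H$ by its image under a finite-valued map $\kappa$. The $L_1$ error is at most $\int E|g_n(s)-g_n(\kappa(s))|H(ds)$, whose limit can be made arbitrarily small. Let $\check F$ be the reflection of $F$, so that $\check F*g(t)=\int g(t+s)F(ds)$.

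LEMMA 3.2 (Averaging). *Suppose that $0\le g_n\rightsquigarrow g$.*

(a) *$E|\Gamma_ng_n-F*g_n|\to0$.*

(b) *Suppose also that $\psi_n\rightsquigarrow\psi$ with $0\le\psi_n\le1$. Then, for any stationary processes $D_n$ with values in $[0,1]$,*

$$E\big[\psi_n\cdot(\Gamma_n(g_n+D_n)-\Gamma_ng_n)\big]-E\big[D_n\cdot\check F*\psi_n\big]\to0.$$

Part (b) requires no regularity of $D_n$. This lets us apply it to the queue before we know that the queue converges.

PROOF OF LEMMA 3.2. Let $m_n$ be $\mu_n$ or $\nu_{n,0}$. By (1.4) and $c_n\to\infty$, the restriction of $m_n$ to $[0,\infty)\times[0,M]$ converges weakly, in probability, to that of $F(ds)\,dx$, for each $M$. Let $\mathcal C$ be a family of nonnegative functions with a common bound and a common Lipschitz constant. It is relatively compact under locally uniform convergence, and the graph of a continuous function is null for $F(ds)\,dx$. Therefore

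$$(3.4)\qquad \sup_{f,h\in\mathcal C}\Big|\int f(s)1\{x\le h(s)\}\,m_n(ds,dx)-\int fh\,dF\Big|\to0$$

in probability.

For (a), replace $g_n(t)$ by $\delta^{-1}\int_0^\delta(g_n(t+v)\wedge M)\,dv$. The limiting $L_1$ error is small for large $M$ and small $\delta$, and both $\Gamma_n$ and $F*$ are $L_1$ contractions. We may thus assume that the paths of $g_n$ lie in a family $\mathcal C$ with bound $M$. Then (3.4) gives convergence in probability. Moreover $\Gamma_ng_n\le\Gamma_nM$. The latter has mean $M$ and tends to $M$ in probability, so it is uniformly integrable. This proves (a).

For (b), note that $0\le\Gamma_n(g_n+D_n)-\Gamma_ng_n\le\Gamma_n(g_n+1)-\Gamma_ng_n$, and that the upper bound tends to $1$ in $L_1$ by (a). Hence we may smooth $\psi_n$ as above and assume that its paths lie in a family $\mathcal C$. By (3.1), the first expectation in (b) equals

$$E\int\psi_n(s)\,1\{g_n(0)<x\le g_n(0)+D_n(0)\}\,\mu_n(ds,dx).$$

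The integral lies in $[0,1]$. Since $g_n(0)$ is tight, (3.4) with constant $h$ shows that it differs from $D_n(0)\int\psi_n(s)F(ds)$ by $o_P(1)$. □

3.3. *The stationary solution of the limit equation.* Let $\mathcal J$ be the $\sigma$-field of events invariant under the time shifts by all points of the support of $F$. For square-integrable stationary $g$,

$$\int E(g(0)-g(-s))^2F(ds)=2E[g\cdot(g-F*g)]=2E[g\cdot(g-\check F*g)].$$

So the fixed points of $F*$ and of $\check F*$ are the $\mathcal J$-measurable variables. By the mean ergodic theorem, the Cesàro averages of the powers of either operator converge in $L_1$ to $\langle g\rangle=E[g\mid\mathcal J]$, for all integrable $g$.

Given an integrable stationary process $Y$, define

$$(3.5)\qquad X^0\equiv Y,\qquad X^{k+1}\equiv Y+F*(X^k)^+.$$

The $X^k$ increase to a limit $X$ with values in $(-\infty,\infty]$. It solves (1.1) and, by induction, lies below every solution. Dynamic programming identifies $X^k(0)^+$ with the supremum in (1.5) over $\tau\le k+1$, which proves (1.5).

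LEMMA 3.3 (Filling scheme). *If $\langle Y\rangle<0$ a.s., then $X$ is finite, $\langle X^-\rangle=-\langle Y\rangle$ and $E(X^{k+1}-X^k)\to0$. No other finite stationary solution $X'$ has $E(X')^-=-EY$.*

PROOF. Let $\Delta^k\equiv(X^k)^+-(X^{k-1})^+\ge0$. Averaging (3.5) gives

$$(3.6)\qquad \langle(X^k)^-\rangle=\langle\Delta^k\rangle-\langle Y\rangle.$$

Since $(X^k)^-\le Y^-$, it follows that $\langle X^-\rangle\ge-\langle Y\rangle>0$.

We claim that a stationary indicator process $\chi$ vanishes if $\chi\ge F*\chi$ and $\chi X^-=0$. Indeed, the two sides of the inequality have the same mean, so they are equal. Thus $\chi(0)$ is $\mathcal J$-measurable, and $\chi(0)\langle X^-\rangle=\langle\chi X^-\rangle=0$.

By (1.1) the claim applies to $\chi=1\{X=\infty\}$. So $X$ is finite and $\Delta^k\to0$ a.s. We have $X^{k+1}-X^k=F*\Delta^k$, and hence $\Delta^k\le F^{*k}*Y^+$. This family is uniformly integrable, so $E\Delta^k\to0$. With (3.6), this gives the second and third assertions.

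Finally, $X'\ge X$ and $E(X')^-=EX^-$ force $(X')^-=X^-$. Then $X'-X=F*(X'-X)$, and the claim applies to $\chi=1\{X'>X\}$. □

3.4. *From the infinite-server queue to the many-server queue.* Assume (a). Let $X_n^k$ be defined by (3.5) with $Y_n$ in place of $Y$. By Section 3.2, $(X_n^0,\ldots,X_n^k)\rightsquigarrow(X^0,\ldots,X^k)$ for each $k$. We show that $X_n$ is close to $X_n^k$.

For variables depending on $n$ and $k$, write $U\lesssim V$ if

$$\lim_{k\to\infty}\limsup_{n\to\infty}E(U-V)^+=0,$$

and $U\approx V$ if also $V\lesssim U$. If $U\lesssim V$ and $EU\approx EV$, then $U\approx V$.

*Step 1: The lower bound.* For each $k$,

$$(3.7)\qquad E(X_n^k-X_n)^+\to0\qquad\text{as }n\to\infty.$$

For $k=0$ this holds because $X_n\ge Y_n$. For the induction step, put $g\equiv(X_n^k)^+$. By (3.2) and (3.3),

$$E(X_n^{k+1}-X_n)^+=E(F*g-\Gamma_nX_n^+)^+\le E|F*g-\Gamma_ng|+E(g-X_n^+)^+.$$

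The first term vanishes by Lemma 3.2(a) and the second by the induction hypothesis.

*Step 2: The idle servers.* By (3.7), $X_n^-\lesssim(X_n^k)^-$. By (3.2) and Lemma 3.3, $EX_n^-\to-EY=\lim_kE(X^k)^-$. Hence

$$(3.8)\qquad X_n^-\approx(X_n^k)^-.$$

*Step 3: Any excess queue is conserved.* With $g$ as in Step 1, put

$$D\equiv(X_n^+-g)^+\wedge1,\qquad R\equiv\Gamma_n(g+D)-\Gamma_ng.$$

We have $g+D\le g\vee X_n^+\lesssim X_n^+$ by (3.7). So (3.3) and Lemma 3.2(a) give

$$R\lesssim\Gamma_nX_n^+-F*g=X_n-X_n^{k+1}\approx X_n-X_n^k\approx X_n^+-g,$$

where the last two relations use Lemma 3.3 and (3.8). Also $R\le\Gamma_n(g+1)-\Gamma_ng\approx1$. Therefore $R\lesssim D$. Since $ER=ED$ by (3.3), we conclude that $R\approx D$.

*Step 4: There is no excess queue.* Let $\psi_i\equiv\check F^{*i}*((X_n^k)^-\wedge1)$. When $D>0$ we have $X_n^-=0$, so $E[D\psi_0]\approx0$ by (3.8). By Step 3 and Lemma 3.2(b),

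$$E[D\psi_i]\approx E[R\psi_i]\approx E[D\psi_{i+1}].$$

Thus $E[D\psi_i]\approx0$ for every $i$. Put $\bar\psi\equiv m^{-1}\sum_{i<m}\psi_i$. For $\delta>0$ we have $D\le D\bar\psi/\delta+(1-\bar\psi/\delta)^+$, and so

$$\limsup_{k\to\infty}\limsup_{n\to\infty}ED\le E\Big(1-\frac1{m\delta}\sum_{i<m}\check F^{*i}*(X^-\wedge1)\Big)^+.$$

As $m\to\infty$, the right side tends to $E(1-\langle X^-\wedge1\rangle/\delta)^+$. This tends to $0$ as $\delta\downarrow0$, because $\langle X^-\rangle>0$ implies $\langle X^-\wedge1\rangle>0$. Hence $D\approx0$.

Together with (3.7) and (3.8), this gives $|X_n-X_n^k|\wedge1\approx0$ at each fixed time. The process $X$ is stochastically continuous, being a limit of the jointly stationary, stochastically continuous processes $X^k$. By the converging-together theorem ([5], Theorem 3.2), $(Y_n,X_n)\Rightarrow(Y,X)$. Lemma 3.3 now yields (b) and the final assertions of the theorem.

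3.5. *The converse.* Assume (b). For $M>0$ put

$$g_n\equiv X_n^+\wedge M,\qquad Y_n^M\equiv g_n-X_n^--\Gamma_ng_n.$$

By Lemma 3.1, $EY_n^M=EY_n$. On $\{X_n\le M\}$ we have $Y_n=X_n-\Gamma_nX_n^+\le Y_n^M$. On $\{X_n>M\}$ we have $Y_n^M\ge M-\Gamma_nM$, and this lower bound tends to $0$ in $L_1$. Therefore

$$(3.9)\qquad E|Y_n-Y_n^M|=2E(Y_n-Y_n^M)^+\le2E[Y_n^+;X_n>M]+o(1).$$

The right side tends to $0$ as $n\to\infty$ and then $M\to\infty$.

Since $X_n^-\le Y_n^-$, the variables $X_n^-$ are uniformly integrable. Lemma 3.2(a) then gives, jointly for finitely many $M$,

$$Y_n^M\rightsquigarrow Y^M\equiv X^+\wedge M-X^--F*(X^+\wedge M).$$

By (3.9), $Y^M$ is Cauchy in $L_1$. Its limit is $Y\equiv X-F*X^+$, and $Y_n\Rightarrow Y$. Finally, $\langle Y\rangle=\lim_M\langle Y^M\rangle=-\langle X^-\rangle<0$. This proves (a) and completes the proof of Theorem 1.1. □

**4. Proof of Theorem 1.2.** Define $\nu_{n,t}$ and $\Gamma_n$ as in Section 3.1, and put $Q_n\equiv X_n^+$ and $R_n\equiv\Gamma_nQ_n$. By (1.2), $X_n=Y_n+R_n$. Addition is $M_1$-continuous when one limit is continuous ([25], Corollary 12.7.1). It therefore suffices to prove that $R_n$ converges uniformly to a continuous function, and to identify that function. We use two properties of an $M_1$-convergent sequence: it is uniformly bounded, and it converges locally uniformly at each continuity point of its limit ([25], Section 12.5).

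4.1. *A uniform bound.* If $X_n$ converges, then $Q_n$ is uniformly bounded. We show that the same holds if $Y_n$ converges. Let $b$ bound $|Y_n|$, and choose $\delta>0$ with $F(\delta)\le1/2$.

Suppose that $Q_n\le M'$ on $[0,k\delta)$ for all large $n$, which is vacuous for $k=0$. Put $M\equiv2(b+M'+1)$. If $Q_n$ first exceeds $M$ at a time $t<(k+1)\delta$, then (1.6) and $S_j>0$ give

$$Q_n(t)\le b+\nu_{n,t}\big((0,\delta]\times(0,M]\big)+\nu_{n,t}\big((\delta,t]\times(0,M']\big)\le b+\frac M2+M'+o(1).$$

For large $n$ this is less than $M$, a contradiction. Induction on $k$ gives a bound $M$ on $[0,T]$.

4.2. *Upper and lower limits.* We use the half-relaxed limits of Barles and Perthame [3]. Let $\overline R(t)$ and $\underline R(t)$ be the upper and lower limits of $R_n(t')$ as $n\to\infty$ and $t'\to t$. Define $\overline Q$ and $\underline Q$ in the same way.

Let $t_n\to t$. By (1.6) and the continuity of $F$, the measures $\nu_{n,t_n}$ converge weakly on $[0,T]\times[0,M]$ to $1\{s\le t\}F(ds)\,dx$. The closures of

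$$\bigcup_{n\ge m}\{(s,x):s\le t_n,\ x\le Q_n(t_n-s)\}$$

decrease with $m$ to a subset of $\{s\le t,\ x\le\overline Q(t-s)\}$. Apply the portmanteau theorem to these closed sets, and to the corresponding sets with the inequality for $x$ reversed. We obtain

$$(4.1)\qquad \int_0^t\underline Q(t-s)F(ds)\le\underline R(t)\le\overline R(t)\le\int_0^t\overline Q(t-s)F(ds).$$

If $X_n\to X$ in $M_1$, then $\overline Q=\underline Q=X^+$ outside a countable set. Since $F$ has no atoms, (4.1) gives $\overline R=\underline R$.

If instead $Y_n\to Y$ in $M_1$, then $\overline Q=(Y+\overline R)^+$ and $\underline Q=(Y+\underline R)^+$ outside a countable set. By (4.1), the bounded nonnegative function $d\equiv\overline R-\underline R$ satisfies $d(t)\le\int_0^td(t-s)F(ds)$. Iterating gives $d\le F^{*k}(T)\sup d\to0$, so again $\overline R=\underline R$.

In both cases the common value $R$ is upper and lower semicontinuous, hence continuous, and $R_n\to R$ uniformly. Thus $X_n\to X$ and $Y_n\to Y$ in $M_1$ with $X=Y+R$, and (4.1) becomes (1.1). Clearly $X$ determines $Y$. The iteration just used, applied to the absolute difference of two bounded solutions, shows that $Y$ determines $X$. □

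## REFERENCES

[1] AGHAJANI, R. and RAMANAN, K. (2020). The limit of stationary distributions of many-server queues in the Halfin–Whitt regime. *Math. Oper. Res.* **45** 1016–1055.

[2] BACCELLI, F. and BRÉMAUD, P. (2003). *Elements of Queueing Theory*, 2nd ed. Springer, Berlin.

[3] BARLES, G. and PERTHAME, B. (1987). Discontinuous solutions of deterministic optimal stopping time problems. *RAIRO Modél. Math. Anal. Numér.* **21** 557–579.

[4] BERBEE, H. C. P. (1979). *Random Walks with Stationary Increments and Renewal Theory*. Mathematisch Centrum, Amsterdam.

[5] BILLINGSLEY, P. (1999). *Convergence of Probability Measures*, 2nd ed. Wiley, New York.

[6] BOROVKOV, A. A. (1976). *Stochastic Processes in Queueing Theory*. Springer, New York.

[7] CRANDALL, M. G. and TARTAR, L. (1980). Some relations between nonexpansive and order preserving mappings. *Proc. Amer. Math. Soc.* **78** 385–390.

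[8] DEHLING, H. and TAQQU, M. S. (1989). The empirical process of some long-range dependent sequences with an application to $U$-statistics. *Ann. Statist.* **17** 1767–1783.

[9] GAMARNIK, D. and GOLDBERG, D. A. (2013). Steady-state $GI/GI/n$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* **23** 2382–2419.

[10] GAMARNIK, D. and MOMČILOVIĆ, P. (2008). Steady-state analysis of a multiserver queue in the Halfin–Whitt regime. *Adv. in Appl. Probab.* **40** 548–577.

[11] GOLDBERG, D. A. and LI, Y. (2017). Heavy-tailed queues in the Halfin–Whitt regime. arXiv:1707.07775.

[12] HALFIN, S. and WHITT, W. (1981). Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* **29** 567–588.

[13] HURVICH, C. and REED, J. (2016). Series expansions for the all-time maximum of $\alpha$-stable random walks. *Adv. in Appl. Probab.* **48** 744–767.

[14] IKSANOV, A., MARYNYCH, A. and MEINERS, M. (2016). Moment convergence of first-passage times in renewal theory. *Statist. Probab. Lett.* **119** 134–143.

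[15] JELENKOVIĆ, P., MANDELBAUM, A. and MOMČILOVIĆ, P. (2004). Heavy traffic limits for queues with many deterministic servers. *Queueing Syst.* **47** 53–69.

[16] JIN, X., PANG, G., PEI, Q. and XU, L. (2026). Many-server queues with heavy-tailed batch arrivals and reneging. arXiv:2612.05182.

[17] KRENGEL, U. (1985). *Ergodic Theorems*. de Gruyter, Berlin.

[18] LOVÁSZ, L. and VEMPALA, S. (2007). The geometry of logconcave functions and sampling algorithms. *Random Structures Algorithms* **30** 307–358.

[19] LU, H., PANG, G. and ZHOU, Y. (2016). $G/GI/N(+GI)$ queues with service interruptions in the Halfin–Whitt regime. *Math. Methods Oper. Res.* **83** 127–160.

[20] PANG, G. and WHITT, W. (2010). Continuity of a queueing integral representation in the $M_1$ topology. *Ann. Appl. Probab.* **20** 214–237.

[21] PANG, G. and WHITT, W. (2012). The impact of dependent service times on large-scale service systems. *Manufacturing Service Oper. Management* **14** 262–278.

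[22] PANG, G. and WHITT, W. (2013). Two-parameter heavy-traffic limits for infinite-server queues with dependent service times. *Queueing Syst.* **73** 119–146.

[23] PUHALSKII, A. A. and REED, J. E. (2010). On many-server queues in heavy traffic. *Ann. Appl. Probab.* **20** 129–195.

[24] REED, J. (2009). The $G/GI/N$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* **19** 2211–2269.

[25] WHITT, W. (2002). *Stochastic-Process Limits*. Springer, New York.
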